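# D-finite harmonic functions and hidden symmetries in multidimensional orthants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A centred random walk in an orthant is governed by the réduite, the positive harmonic function of the cone. This function is a polynomial only in Weyl chambers. We prove that in an irreducible three-dimensional orthant it is D-finite if and only if the reflection group of the cone is finite. We then classify, in every dimension $d\geq3$, the irreducible orthants whose Dirichlet problem has a hidden differential symmetry. Besides Weyl chambers there are exactly twelve, all three-dimensional. For these cones, and for the complement of an octant (the Fichera corner), we obtain the réduite as an explicit series and characterise the critical exponent by finitely many equations.

## 1. Introduction and main results

Our setting is that of a random walk in $\mathbb R^d$ with finitely many steps, zero drift and identity covariance matrix, killed on leaving an orthant
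$$C=Z\big((0,\infty)^d\big),\qquad Z\in GL_d(\mathbb R).$$
Put $T=C\cap\mathbb S^{d-1}$ and let $\Delta$ be the Laplace–Beltrami operator of the sphere. Let $\lambda_1=\nu(\nu+d-2)$, with $\nu>0$, be the first Dirichlet eigenvalue of $T$, and let $\phi_1>0$ be its eigenfunction. The *réduite* of $C$ is
$$u(x)=|x|^\nu\phi_1(x/|x|).$$
By the work of Denisov and Wachtel [8], the positive discrete harmonic function of the walk is asymptotic to $u$, survival probabilities decay like $n^{-\nu/2}$, and excursions have critical exponent $\nu+d/2$. We ask for which cones $u$ and $\nu$ can be computed.

Let $H$ be the group generated by the reflections in the walls of $C$. We call $C$ *irreducible* if $H$ acts irreducibly. Every orthant is an orthogonal product of irreducible ones, and réduites multiply. Half-lines and planar wedges are elementary, so the question concerns irreducible orthants with $d\geq3$. An *edge* is the intersection of two walls. It is *singular* if its dihedral angle is not $\pi/n$ with $n\in\mathbb N=\{1,2,\dots\}$. The orthants without singular edges are the Weyl chambers of finite Coxeter groups [15].

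In a Weyl chamber, $u$ is a product of linear forms [2, 12]. No other orthant has a polynomial réduite [12]. Humbert and Raschel [14] deduced that no other orthant carries an asymptotically positive discrete harmonic polynomial vanishing on the boundary.

Beyond Weyl chambers, the results are mostly numerical. Unweighted small-step octant walks with a finite group lead to seventeen spherical triangles [4]. Ten of them have no classical formula for $\lambda_1$, and were computed to high precision in [7]. Very recently, Biroli [3] solved one of the ten, the Kreweras triangle with three angles $2\pi/3$, by finding a commuting operator of order four.

**Definition 1.** An analytic function is *D-finite* if its partial derivatives span a finite-dimensional space over $\mathbb C(x_1,\dots,x_d)$.

For small-step walks in the quadrant, the generating function is D-finite exactly when the group of the walk is finite (see [5, 9]). Our first result is a criterion of the same kind for the réduite in dimension three.

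**Theorem 1.** *Let $C$ be an irreducible orthant of dimension $d\geq3$. If its réduite is D-finite, then $H$ is finite. If $d=3$ and $H$ is finite, then the réduite is D-finite.*

The second assertion will be proved for all Dirichlet eigenfunctions of all spherical polygons with finite reflection group, convex or not.

The differential equations given by Theorem 1 may contain many unknown constants. Only one constant besides $\lambda_1$ remains when the cone has a symmetry in the following sense. Let $\mathcal U$ be the complex algebra generated by the fields $x_j\partial_k-x_k\partial_j$. Its elements commute with $\Delta$. Given $\lambda\in\mathbb R$ and an open set $O\subset\mathbb S^{d-1}$, call a solution of $\Delta f=-\lambda f$ on $O\cap T$ *admissible* if it extends continuously by zero to $O\cap\partial T$.

**Definition 2.** An operator $D\in\mathcal U$ is a *symmetry* of $C$ if it preserves admissible solutions, for all $\lambda$ and $O$. It is *trivial* if it is a polynomial in $\Delta$.

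In a Weyl chamber, every $H$-invariant element of $\mathcal U$ is a symmetry. For $v\in\mathbb S^2$, set $L_v=-i\,v\cdot(x\times\nabla)$ and
$$Q_n=L_{e_1}^n+L_{e_2}^n+L_{e_3}^n,\qquad D_\mu=\tfrac{16}{3}Q_6+\tfrac83(3\Delta+3\mu^2+8)Q_4 .$$
Let $I_6=\sum L_v^6$, summed over the six five-fold axes of a regular icosahedron.

**Theorem 2.** *Let $C$ be an irreducible orthant of dimension $d\geq3$ which is not a Weyl chamber. Then $C$ has a non-trivial symmetry if and only if $d=3$ and one of the following cases holds. The last column gives such a symmetry.*

| Case | $H$ | Every singular angle $p\pi/q$ equals | Symmetry $D$ |
|---|---|---|---|
| (a) | $A_3$ or $B_3$ | $2\pi/3$ | $-6Q_4$ |
| (b) | $B_3$ | $3\pi/4$ | $D_{2/3}$ |
| (c) | $H_3$ | $2\pi/5$ | $\frac{25}6I_6$ |

Here $C$ is placed so that $H$ preserves the cube $[-1,1]^3$ or the icosahedron. By Schwarz's list [18], these cases comprise twelve triangles. In units of $\pi$, their angles are:

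- (a) $(\frac23,\frac23,\frac23)$, $(\frac23,\frac23,\frac12)$, $(\frac23,\frac12,\frac13)$, $(\frac23,\frac13,\frac13)$, $(\frac23,\frac12,\frac14)$, $(\frac23,\frac14,\frac14)$;
- (b) $(\frac34,\frac12,\frac13)$, $(\frac34,\frac13,\frac14)$;
- (c) $(\frac25,\frac25,\frac25)$, $(\frac25,\frac12,\frac13)$, $(\frac25,\frac12,\frac15)$, $(\frac25,\frac13,\frac13)$.

They include eight of the ten triangles of [4, 7]. Theorem 2 also shows that the Kreweras cones of dimension $d\geq4$, which describe a Brownian prey chased by $d$ predators, have no non-trivial symmetry.

We now solve the twelve cases. The order of $D$ is $N=p+q-1$. Let $\mathcal V\subset\mathbb S^2$ be the set of points on the $q$-fold axes of $H$, that is, the vertices of a cube, an octahedron or an icosahedron. Take spherical coordinates $(\vartheta,\varphi)$ with a singular vertex as pole and with $T$ given near it by $0<\varphi<p\pi/q$. Put $\varepsilon=1$ if the meridian $\varphi=0$ contains a nearest neighbour of the pole in $\mathcal V$, and $\varepsilon=-1$ otherwise. Define two polynomials as follows, with $\mu=2/3$ in case (b).

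| Case | $\varepsilon\, b(x)$ | $\delta(m)$ |
|---|---|---|
| (a) | $-2\sqrt2\,x$ | $7m^4+(5-6\lambda)m^2$ |
| (b) | $\mu^2-x^2$ | $2m^2\big[(m^2-\lambda)^2+(\mu^2+1)(7m^2-6\lambda)+5\mu^2+4\big]$ |
| (c) | $-x$ | $11m^6+(35-15\lambda)m^4+(5\lambda^2-25\lambda+14)m^2$ |

With $\omega_m=m(m+1)-\lambda$ and $c_m=0$ for $m\leq0$, consider the recurrence
$$b(m+\tfrac q2)\,c_{m+q}+(\delta(m)-a)\,c_m+(-1)^q\,b(m-\tfrac q2)\,\omega_{m-1}\cdots\omega_{m-q}\,c_{m-q}=0\tag{1}$$
and the series
$$f=\sum_m c_m\,\mathsf P_\nu^{-m}(\cos\vartheta)\sin m\varphi .\tag{2}$$
Here $\lambda=\nu(\nu+1)$ is a parameter and $\mathsf P$ is the Ferrers function. We will see that (2) converges near the pole and continues analytically along every path avoiding $\mathcal V$.

**Theorem 3.** *Let $T$ be one of the twelve triangles. Fix a point $M\notin\mathcal V$ inside the side opposite to the pole. A number $\lambda>0$ is a Dirichlet eigenvalue of $T$ if and only if, for some $a\in\mathbb C$, there is a non-zero solution of (1), indexed by $m\in\frac qp\mathbb N$, such that:*

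1. *the continuation of $f$ is analytic at the points of $\mathcal V\cap\overline T$ which are not vertices of $T$;*
2. *$f$ and its first $N-1$ derivatives along the side vanish at $M$.*

*In that case $f$ is an eigenfunction. For the smallest such $\lambda$, it is a multiple of $\phi_1$.*

These are finitely many linear conditions on the $p$ initial values of (1). Section 7 gives an example where they reduce to two scalar equations for $(\lambda,a)$.

Our last result concerns the non-convex cone $\mathbb R^3\setminus[0,\infty)^3$. Its exponent $\nu=0.4541737\ldots$ governs simple walks avoiding an octant, and the singularity of the electric field at a corner of a conducting cube. It goes back to Fichera [11] and remains a numerical benchmark [13].

Use the polynomials of case (b) with $q=4$, $\varepsilon=1$ and **$\mu=4/3$**, and replace $\delta(2)$ by $\delta(2)-\frac{16}9\lambda(\lambda-2)$. For a solution of (1) indexed by $m_j=(4j+2)/3$, $j\geq0$, put
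$$\mathcal N(\vartheta)=\frac1{\sin\vartheta}\sum_j m_jc_{m_j}\mathsf P_\nu^{-m_j}(\cos\vartheta),\qquad h_j=c_{m_j}\mathsf P_\nu^{-m_j}(0).$$

**Theorem 4.** *A number $\lambda>0$ is a Dirichlet eigenvalue of $\mathbb S^2\setminus[0,\infty)^3$ with an eigenfunction symmetric in $x_1,x_2,x_3$ if and only if, for some $a\in\mathbb C$, there is a non-zero such solution with*
$$\mathcal N'(\tfrac\pi4)=\mathcal N'''(\tfrac\pi4)=\mathcal N^{(5)}(\tfrac\pi4)=0,\tag{3}$$
$$h_{j+3}-3h_{j+2}+3h_{j+1}-h_j=o(j^{-13/3}).\tag{4}$$
*The series (2) is then an eigenfunction. The smallest such $\lambda$ gives the Fichera exponent.*

Let us specify what is borrowed. The operator of case (a), its three-term recurrence, and the protection of a corner by a zero of $b$ are due to Biroli [3] for the Kreweras triangle. The proof of Theorem 1 applies infinitesimal isometries and cancels the resulting singularities. This idea appears in the work of Sato, Miwa and Jimbo [17], and in diffraction theory for rational wedges [6] and the slit sphere [19].

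## 2. Expansions at a vertex

In this section $d=3$ and $\lambda=\nu(\nu+1)$ is real. Put $z=\tan(\vartheta/2)e^{i\varphi}$ and
$$J_0=-i\partial_\varphi,\qquad J_+=\partial_{\bar z}+z^2\partial_z,\qquad J_-=-\partial_z-\bar z^2\partial_{\bar z}.$$
Then $J_+J_-=-\Delta-J_0(J_0-1)$, $\overline{J_0}=-J_0$ and $\overline{J_\pm}=-J_\mp$. If $v$ has coordinates $(\vartheta_0,\varphi_0)$, then
$$L_v=\cos\vartheta_0\,J_0+\tfrac12\sin\vartheta_0\,\big(e^{-i\varphi_0}J_++e^{i\varphi_0}J_-\big).\tag{5}$$
The functions
$$Y_m=e^{im\varphi}\,\mathsf P_\nu^{-m}(\cos\vartheta)=\frac{z^m}{\Gamma(m+1)}\;{}_2F_1\Big(-\nu,\nu+1;m+1;\frac{|z|^2}{1+|z|^2}\Big)$$
are entire in $m$ and solve $\Delta f=-\lambda f$.

**Lemma 1.** *We have $J_0Y_m=mY_m$, $J_-Y_m=-Y_{m-1}$ and $J_+Y_m=\omega_mY_{m+1}$. For $n\in\mathbb N$, $Y_{-n}=\omega_0\cdots\omega_{n-1}\overline{Y_n}$.*

*Proof.* For $m\notin\mathbb Z$, a solution of the form $z^{m-1}$ times a power series in $|z|^2$ is determined by its first coefficient. This gives $J_-Y_m$, and continuity covers integer $m$. Applying $J_+J_-$ to $Y_{m+1}$ gives $J_+Y_m$. For the last identity, apply $J_-^n$ to $Y_0=\overline{Y_0}$. ∎

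Call coefficients $c_m$ *moderate* if $c_m/\Gamma(m+1)$ grows at most exponentially. The hypergeometric factor tends to $1$ as $m\to+\infty$, locally uniformly in $z$. So a moderate series in $Y_m$ or $\overline{Y_m}$, indexed by an arithmetic progression, converges for small $|z|>0$ and all real $\varphi$. By ellipticity it can be differentiated termwise.

**Lemma 2.** *Near a vertex of angle $\theta$, an admissible solution is a moderate series $\sum_{m\in(\pi/\theta)\mathbb N}c_m\operatorname{Im}Y_m$.*

*Proof.* By Schwarz reflection, the solution extends oddly across the two sides. Its sine coefficients in $\varphi$ solve Legendre's equation and are bounded at the pole, so they equal $c_m\mathsf P_\nu^{-m}(\cos\vartheta)$. They are uniformly bounded at a fixed small $\vartheta$, so the $c_m$ are moderate. ∎

## 3. Proof of Theorem 1

### 3.1. A D-finite réduite forces a finite group

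We use a theorem of Eaton and Perlman [10]: an infinite irreducible subgroup of $O(d)$ generated by reflections is dense in $O(d)$.

Assume that $u$ is D-finite. A vector $\mathbf u$ formed by $u$ and finitely many of its derivatives then satisfies
$$\Pi(x)\,\partial_j\mathbf u=A_j(x)\,\mathbf u\qquad(1\leq j\leq d),\tag{6}$$
with polynomial matrices $A_j$ and a non-zero polynomial $\Pi$. For $h\in H$, repeated Schwarz reflection shows that $\det(h)\,u\circ h^{-1}$ on $hC$ is an analytic continuation of $u$. So it satisfies (6) as well.

Suppose that $H$ is infinite. Then $C$ has a singular edge, of angle $\theta$. Let $y$ lie in the relative interior of the corresponding face. The points $thy$, with $t>0$ and $h\in H$, are dense in $\mathbb R^d$. After rescaling $y$, we may therefore assume that $\Pi(hy)\neq0$ for some $h$.

Gronwall's lemma along segments of the convex set $hC$ bounds the continued vector near $hy$. Differentiating (6) then bounds all its derivatives. Hence $u$ is smooth up to the boundary near $y$.

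By the boundary Harnack principle [1], two positive harmonic functions which vanish on the same part of a Lipschitz boundary are locally comparable. Comparing $u$ with the réduite of the wedge gives $u\asymp s^{\pi/\theta}$ at distance $s$ from $y$ on the bisector. As $\pi/\theta\notin\mathbb N$, this contradicts Taylor's formula.

### 3.2. A finite group forces D-finiteness

Let $T\subset\mathbb S^2$ be a polygon with finite reflection group $H$. Let $\phi$ be a Dirichlet eigenfunction with eigenvalue $\lambda=\nu(\nu+1)$.

Let $\mathcal H_n$ be the space of harmonic polynomials on $\mathbb R^3$ of degree at most $n$ which are invariant under all maps $\det(h)h$, $h\in H$. Restriction identifies it with the space of invariant polynomial functions of degree at most $n$ on the sphere. Since $H$ is finite, there are two algebraically independent invariant functions. Therefore
$$\dim\mathcal H_n\geq cn^2\quad\text{for some }c>0.\tag{7}$$
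For $P\in\mathcal H_n$, let $P(L)\in\mathcal U$ be obtained by substituting $L_{e_1},L_{e_2},L_{e_3}$ and symmetrising each monomial. Conjugation by $h$ sends $L_v$ to $L_{\det(h)hv}$, so $P(L)$ commutes with $H$.

**Lemma 3.** *The linear map $P\mapsto P(L)\phi$ has rank $O(n)$ on $\mathcal H_n$.*

*Proof.* The function $P(L)\phi$ solves $\Delta f=-\lambda f$. Like $\phi$, it is odd across each open side.

Every angle of $T$ has the form $p\pi/q$. Near such a vertex, Lemmas 1 and 2 express $P(L)\phi$ as a moderate series in $Y_m$ and $\overline{Y_m}$, with $m\in\frac1p\mathbb Z$ and $m>-n$. Its coefficients are linear in $P$, and at most $2pn$ of them have $m\leq0$.

If these coefficients vanish at every vertex, then $P(L)\phi$ is continuous on $\overline T$ and zero on $\partial T$. It then belongs to the finite-dimensional eigenspace of $\lambda$. ∎

By (7) and Lemma 3, $P(L)\phi=0$ for some non-zero $P$. The top homogeneous part $P_*$ of $P$ is harmonic and non-constant. It is thus not divisible by $|x|^2$, and it vanishes on only finitely many isotropic lines of $\mathbb C^3$.

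The function $|x|^\nu\phi(x/|x|)$ is annihilated by the Euclidean Laplacian, by $x\cdot\nabla-\nu$ and by $P(L)$. Up to constants, the principal symbols are
$$\xi\cdot\xi,\qquad x\cdot\xi,\qquad P_*(x\times\xi).$$
If the first two vanish and $x\cdot x\neq0$, then $x\times\xi=\pm i\sqrt{x\cdot x}\,\xi$. So the three symbols have no common zero $\xi\neq0$ when $x$ avoids the isotropic cone and finitely many planes. Their resultant is therefore a non-zero polynomial in $x$.

By the Nullstellensatz, the ideal they generate in $\mathbb C(x)[\xi]$ contains all monomials of large degree. Every derivative of large order is then a $\mathbb C(x)$-combination of derivatives of lower order. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. The three operators

**Lemma 4.** *Let $D$ be $-6Q_4$, $D_\mu$ or $\frac{25}6I_6$. Take the pole in $\mathcal V$ and the meridian $\varphi=0$ on a mirror. After adding a polynomial in $\Delta$ to $D$,*
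$$DY_m=b(m-\tfrac q2)Y_{m-q}+\delta(m)Y_m+(-1)^qb(m+\tfrac q2)\,\omega_m\cdots\omega_{m+q-1}Y_{m+q}.\tag{8}$$

*Proof.* Shifting $\varphi$ by $\pi/q$ changes the sign of $b$, so assume $\varepsilon=1$. The weight of a word in $J_0,J_\pm$ is its number of letters $J_+$ minus its number of letters $J_-$. Let $[\,\cdot\,]_q$ retain the words whose weight is divisible by $q$. Summing (5) over the axes gives, in the three cases respectively,
$$Q_4=\tfrac13\Big[\big(J_0-\tfrac1{\sqrt2}(J_++J_-)\big)^4\Big]_3,$$
$$Q_n=J_0^n+2^{1-n}\big[(J_++J_-)^n\big]_4\qquad(n=4,6),$$
$$I_6=J_0^6+\tfrac1{25}\big[(J_0+J_++J_-)^6\big]_5 .$$
Only the weights $0,\pm q$ occur. Put $x=m-q/2$ and $A=\lambda-m^2$. Expanding by Lemma 1 gives the following coefficients.

| Operator | Coefficient of $Y_{m-q}$ | Coefficient of $Y_m$ |
|---|---|---|
| $Q_4$, case (a) | $\frac{\sqrt2}3x$ | $\frac12\lambda^2-\frac16\delta(m)$ |
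| $Q_4$, case (b) | $\frac18$ | $m^4+\frac14(3A^2-2A+3m^2)$ |
| $Q_6$, case (b) | $\frac1{16}(3\lambda-3x^2-8)$ | $m^6+\frac18(5A^3-10A^2+25m^2A+8A-20m^2)$ |
| $I_6$, case (c) | $-\frac6{25}x$ | $\frac6{25}\delta(m)$ plus a polynomial in $\lambda$ |

For instance, the third entry of the middle column is $-\frac1{32}\sum_{j=0}^5\omega_{m-j}$. The words of weight $q$ give the same sums with $x=m+q/2$, multiplied by $(-1)^q\omega_m\cdots\omega_{m+q-1}$. This yields (8). ∎

We keep this normalisation of $D$ from now on.

We can now show that $D$ is a symmetry in the three cases. Let $f$ be admissible. Since $D$ commutes with $H$, the function $Df$ vanishes on the open sides. At a non-singular vertex, $f$ is analytic by Lemma 2, and so is $Df$.

At a singular vertex, $f=\sum c_m\operatorname{Im}Y_m$ with $m\in\frac qp\mathbb N$. The indices $m<q$ are $\frac32$ in case (a), $\frac43$ and $\frac83$ in case (b), and $\frac52$ in case (c). These are exactly the zeros of $b(m-q/2)$. Since $D$ is real and $\operatorname{Im}Y_0=0$, formula (8) shows that only positive indices occur in $Df$. Hence $Df$ is admissible. Finally, $D$ is non-trivial because $b\neq0$.

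### 4.2. Constraints on a symmetry

Now let $d\geq3$ be arbitrary, and let $D$ be a symmetry of $C$.

**Lemma 5.** *The operator $D$ commutes with $H$. If $D$ is non-trivial, then $H$ is finite.*

*Proof.* Let $r$ be the reflection in a wall, and let $f$ be an $r$-odd spherical harmonic. Then $Df$ is a spherical harmonic vanishing on an open part of that wall, so it is $r$-odd. Thus $D-rDr$ annihilates all $r$-odd polynomials on the sphere. These have arbitrary finite jets at any point off the wall, so $D=rDr$.

If $H$ is infinite, then $D$ commutes with $O(d)$ by [10], and is a polynomial in $\Delta$. ∎

Assume from now on that $H$ is finite. Since it is irreducible of rank at least three, the classification [15] shows that at most five mirrors contain a given subspace of codimension two. Hence every singular angle has the form $p\pi/q$, with $p\geq2$ coprime to $q\in\{3,4,5\}$, and exactly $q$ mirrors contain the edge.

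Let $\mathcal E$ be the finite set of $H$-images of singular edges. To $E\in\mathcal E$ attach the largest angle $p\pi/q$ of an edge of $C$ in its orbit. Let $R_E^t$ be the rotation of angle $t$ about $E$. In orthonormal coordinates with $E=\{x_1=x_2=0\}$, set
$$\ell_E=x_1\xi_2-x_2\xi_1,\qquad W_E=\{\ell_E=0\}\subset\mathbb R^{2d}.$$
The polynomial $\ell_E$ is irreducible, and its real zeros are Zariski dense among its complex zeros.

Let $N$ be the order of $D$ and let $P(x,\xi)$ be its principal symbol. This polynomial is $H$-invariant and homogeneous of degree $N$ in each of $x$ and $\xi$. It is invariant under $\xi\mapsto\xi+sx$, because $D$ is tangent to spheres. Write $P=\sum_{k\in q\mathbb Z}P_k$, where $P_k\circ R_E^t=e^{ikt}P_k$.

**Lemma 6.** *The polynomial $P_k$ is divisible by $\ell_E^{\,|k|(p-1)/q}$.*

*Proof.* We may assume that $E$ is an edge of $C$. Put $\zeta=x_1+ix_2$, with the two walls at $\arg\zeta=0$ and $\arg\zeta=p\pi/q$, and put $y=(x_3,\dots,x_d)$. Decompose $D=\sum_kD^{(k)}$ under $R_E^t$ in the same way as $P$.

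Let $m\in\frac qp\mathbb N\setminus\mathbb Z$. If $g(y)$ is a homogeneous polynomial of degree $j$, then on the sphere
$$\Delta(\zeta^mg)=\zeta^m\big(\Delta_yg-(m+j)(m+j+d-2)g\big).$$
So the real polynomials $g$ for which $\zeta^mg$ is an eigenfunction of $\Delta$ span $\mathbb C[y]$. For such a $g$, the function $\operatorname{Im}(\zeta^m)g$ is admissible near an interior point of the edge.

Using $|\zeta|^2=1-|y|^2$, we find polynomials $g_k,\tilde g_k$ with
$$D^{(-k)}(\zeta^mg)=\zeta^{m-k}g_k(y),\qquad D^{(k)}(\bar\zeta^mg)=\bar\zeta^{m-k}\tilde g_k(y).$$
These are again eigenfunctions. If $g_k\neq0$ vanishes to order $j$ along $|y|=1$ near our point, the indicial equation reads $j(j+m-k)=0$. Hence $j=0$, and the same holds for $\tilde g_k$.

Suppose that $(g_k,\tilde g_k)\neq0$ for some $k>m$. The largest such $k$ would make $D(\operatorname{Im}(\zeta^m)g)$ unbounded, which is impossible. Thus $D^{(-k)}$ annihilates $\zeta^m\mathbb C[y]$ whenever $m<k$.

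In the coordinates $(\varphi,y)$, with $\varphi=\arg\zeta$, write
$$D^{(-k)}=e^{-ik\varphi}\sum_\beta a_\beta(y,-i\partial_\varphi)\,\partial_y^\beta .$$
We have shown that $a_\beta(y,m)=0$ for the $k(p-1)/q$ non-integers $m\in\frac qp\mathbb N$ below $k$. The symbol of $-i\partial_\varphi$ is $\ell_E$, so the claim follows for $P_{-k}$. The same argument with $\bar\zeta$ treats $P_k$. ∎

In particular, $P$ is invariant under $R_E^t$ on $W_E$. If $X_E$ is the vector field on $\mathbb R^{2d}$ generating these rotations, then
$$\ell_E^{\,p-1}\ \text{ divides }\ X_EP.\tag{9}$$

### 4.3. End of the proof

Call a three-dimensional space $V\supset E^\perp$ *good* if the roots of $H$ in $V$ form an irreducible system of rank three. Write $V\cap E=\mathbb Re$.

If a root $\beta$ lies neither in $E$ nor in $E^\perp$, then $E^\perp+\mathbb R\beta$ is good. The span of the roots outside $E$ is stable under every reflection of $H$, so it is $\mathbb R^d$. Projecting on $E$, we see that **the vectors $e$ of the good spaces span $E$**.

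The reflection group of a good space is $A_3$, $B_3$ or $H_3$, and $\mathbb Re$ is one of its $q$-fold axes. The orbit of this axis contains at least
$$3,\ 2,\ 5\ \text{ other axes }\mathbb Re'\quad\text{for}\quad q=3,\ 4,\ 5\ \text{ respectively}.\tag{10}$$
Each of them gives an element $E'=\mathbb Re'\oplus V^\perp$ of $\mathcal E$, with the same $p$ and $q$.

**Lemma 7.** *There is a constant $c$ such that $P=c\,|x\wedge\xi|^N$ on every $W_E$, $E\in\mathcal E$. If $N$ is odd, then $c=0$.*

*Proof.* Fix $E$, a good space $V$, and $e'$ as above. Let $F=E+\mathbb Re'$. Both $\ell_E$ and $\ell_{E'}$ vanish on $F\times F$. We claim that $P|_{F\times F}$ is invariant under the rotations of the plane spanned by $e$ and $e'$.

If $q=3$ or $q=5$, we can choose $e'$ at an angle $\gamma$ from $e$ with $\cos\gamma=1/3$ or $\cos\gamma=1/\sqrt5$ respectively. The half-turns $R_E^\pi$ and $R_{E'}^\pi$ preserve $F$ and $P|_{F\times F}$. Their product rotates the plane by $2\gamma$. Now $2\cos2\gamma$ equals $-14/9$ or $-6/5$, which is not an algebraic integer. So this rotation has infinite order, and the claim follows.

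If $q=4$, then $p=3$. By (9), $[X_E,X_{E'}]P$ lies in the ideal $(\ell_E,\ell_{E'})$, so it vanishes on $F\times F$. This commutator generates the required rotations, and the claim follows again.

The set $W_E$ is the union of the sets $F\times F$ over all hyperplanes $F\supset E$. Identify each such $F$ with $E\oplus\mathbb Rn$ by a rotation about $E$, where $n\perp E$ is a fixed unit vector. The restrictions of $P$ then become a single polynomial. It is invariant under $n\mapsto-n$, and under the rotations of the planes $(e,n)$ for vectors $e$ spanning $E$. These maps generate $O(d-1)$.

So $P$ is constant on the orthonormal pairs of $W_E$. Homogeneity and invariance under $\xi\mapsto\xi+sx$ give $P=c_E|x\wedge\xi|^N$ on $W_E$. For odd $N$, this is polynomial on $F\times F$ only if $c_E=0$. Finally, any two sets $W_E$ and $W_{E'}$ share an independent pair, with $x\in E$ and $\xi\in E'$. Hence the constants agree. ∎

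Now let $D$ be a non-trivial symmetry of least order. Subtracting $c(-\Delta)^{N/2}$, we may assume that $P\neq0$ vanishes on every $W_E$. Let $r_E\geq1$ be the multiplicity of the factor $\ell_E$ in $P$, and choose $E$ for which $r=r_E$ is smallest.

Put $S=P/\ell_E^r$ and pick $w\in W_E$ with $S(w)\neq0$. By Lemma 6, the function $t\mapsto S(R_E^tw)$ is a non-zero trigonometric polynomial of degree at most $rq/(p-1)$.

Call $E'\in\mathcal E$ a *neighbour* of $E$ if $V=E^\perp+E'^\perp$ has dimension three. Let $e$ and $e'$ span $V\cap E$ and $V\cap E'$. Write $w\in(E\oplus\mathbb Rn)^2$ with $n\perp E$. Then $\ell_{E'}(R_E^tw)$ is a constant multiple of $\det_V(e',e,R_E^tn)$, so it vanishes twice per period.

The product of the $\ell_{E'}^r$ over all neighbours divides $S$. Counting zeros with multiplicity, we obtain
$$\#\{\text{neighbours of }E\}\leq\frac q{p-1}.\tag{11}$$
The right-hand side is $3$ for $q=3$, is $2$ for $q=4$, and is at most $5$ for $q=5$.

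If $d\geq4$, there are at least two good spaces, since their vectors $e$ span $E$. Distinct good spaces give distinct neighbours, so (10) contradicts (11).

If $d=3$, every other element of $\mathcal E$ is a neighbour of $E$. By (10) and (11), $\mathcal E$ consists of exactly four three-fold axes, or three four-fold axes, or six five-fold axes with $p=2$. These are the cases (a), (b) and (c). ∎

## 5. Proof of Theorem 3

Let $D$ be one of the three operators of Theorem 2, or $D_{4/3}$. Consider the system
$$\Delta f=-\lambda f,\qquad Df=af.\tag{12}$$
In each case $b(m-q/2)$ has $N-q$ distinct zeros $m_*$, all non-integers in $(0,q)$.

**Lemma 8.** *The following statements hold.*

1. *Solutions of (12) continue analytically along all paths in $\mathbb S^2\setminus\mathcal V$.*
2. *In a sector at a point of $\mathcal V$, every solution is the sum of a solution analytic at that point and a combination of the $2(N-q)$ series*
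$$\sum_{k\geq0}c_{m_*+kq}\,Y_{m_*+kq},\qquad\sum_{k\geq0}c_{m_*+kq}\,\overline{Y_{m_*+kq}},\tag{13}$$
*whose coefficients solve (1) with $c_{m_*}=1$. In particular, it is continuous at that point.*
3. *Along a mirror of $D$, the restriction of a solution and its normal derivative each satisfy a linear differential equation of order $N$, non-singular outside $\mathcal V$.*

*Proof.* For $\varepsilon=1$, the coefficient of $\partial_z^N$ in $D$ is, in the three cases,
$$z(2\sqrt2z^6+7z^3-2\sqrt2),\qquad-z^2(z^4-1)^2,\qquad z(z^{10}+11z^5-1).\tag{14}$$
Its zeros, together with $\infty$, form $\mathcal V$. The coefficient of $\partial_{\bar z}^N$ is its conjugate.

The first equation of (12) eliminates mixed derivatives. Outside $\mathcal V$, the second equation and its $z$-derivative eliminate $\partial_{\bar z}^Nf$ and $\partial_z^{N+1}f$. So the $2N$ functions
$$f,\ \partial_zf,\dots,\partial_z^Nf,\ \partial_{\bar z}f,\dots,\partial_{\bar z}^{N-1}f$$
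satisfy a first-order linear system with analytic coefficients. Integration along segments gives statement 1. It also shows that the local solutions form a space of dimension at most $2N$.

By (8), the series (13) are formal solutions. Their coefficients are moderate, since (1) becomes a recurrence with bounded coefficients for $c_m/\Gamma(m+1)$.

Next put $G_n=Y_n$ for integers $n\geq0$ and $G_n=\overline{Y_{-n}}$ for $n<0$. By (8) and Lemma 1, $DG_n$ is a combination of $G_{n-q}$, $G_n$ and $G_{n+q}$. Substitute $\sum_nc_nG_n$ in (12). The coefficient of $G_n$ determines $c_{n+q}$ if $n\geq0$ and $c_{n-q}$ if $n<0$, because $b(|n|+q/2)\neq0$. The values $c_{-q},\dots,c_{q-1}$ are free, and the same growth bound applies. This gives $2q$ analytic solutions.

A non-trivial combination of (13) has a leading term $\alpha z^{m_*}+\beta\bar z^{m_*}$, so it is not analytic. We have thus found $2N$ independent solutions, which proves statement 2.

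For statement 3, let $s$ be arc length along the mirror and let $t$ be the signed distance to it. Modulo $\Delta+\lambda$, write $D=A+B\partial_t$, where $A$ and $B$ are operators in $\partial_s$ of orders at most $N$ and $N-1$. By invariance, $A$ is even in $t$ and $B$ is odd. At $t=0$ we therefore get
$$(A-a)f=0,\qquad\big(A+(\partial_tB)-a\big)\partial_tf=0.$$
The leading coefficient of $A$ is the symbol of $D$ on the isotropic covector $ds+i\,dt$. By (14), it does not vanish outside $\mathcal V$. ∎

*Proof of Theorem 3.* Let $\lambda$ be an eigenvalue. The symmetry $D$ preserves its finite-dimensional eigenspace, so it has an eigenvector $f$ there. Lemmas 2 and 4 give (1) and (2), and the two conditions clearly hold.

Conversely, a non-zero solution of (1) defines a non-zero solution $f$ of (12). By the first condition and Lemma 8, $f$ is analytic on $\overline T$ minus the vertices and continuous on $\overline T$. It vanishes near the pole on the two adjacent sides, hence on the whole of these sides. By the second condition and statement 3 of Lemma 8, it also vanishes on the third side. So $f$ is a Dirichlet eigenfunction. ∎

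By statement 2 of Lemma 8, the first condition of Theorem 3 amounts to $2(N-q)$ linear equations at each point concerned.

## 6. Proof of Theorem 4

Let $T=\mathbb S^2\setminus[0,\infty)^3$ and $D=D_{4/3}$. Take $e_3$ as pole, with $e_2$ at $z=1$ and $-e_1$ at $z=i$. Near the pole, $T$ is the sector $0<\varphi<3\pi/2$.

**The symmetric eigenspaces are stable under $D$.** A symmetric eigenfunction is even about $\varphi=3\pi/4$. By Lemma 2, its expansion involves only the indices $m_j=(4j+2)/3$. Those below $4$ are $\frac23$, $2$ and $\frac{10}3$. The first and the last are the zeros of $b(m-2)$. For the remaining one, Lemma 1 gives
$$b(0)\operatorname{Im}Y_{-2}=-\tfrac{16}9\lambda(\lambda-2)\operatorname{Im}Y_2 .$$
So $D$ preserves each space of symmetric eigenfunctions. Moreover, a series (2) with these indices solves (12) exactly when (1) holds with the stated correction of $\delta(2)$.

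Let $f$ be any such series.

**Lemma 9.** *Condition (4) holds if and only if the continuation of $f$ along $\varphi=\pi/2$ is analytic at $-e_1$.*

*Proof.* By Lemma 8, $f$ extends to $0<\vartheta<\pi/2$, $\varphi\in\mathbb R$, and is continuous up to $\vartheta=\pi/2$. Its boundary value $U(\varphi)$ is odd, is even about $3\pi/4$, and has sine coefficients $h_j$. Up to these symmetries, the only possible singularities of $U$ are $0$ and $\pi/2$.

Let $t$ be the offset from one of these points, and put $t_\pm=\max(\pm t,0)$. By (13), $U$ is there an analytic function plus
$$\sum_{m_*\in\{2/3,\,10/3\}}\big(\alpha_{m_*}^+t_+^{m_*}+\alpha_{m_*}^-t_-^{m_*}\big)A_{m_*}(|t|),$$
where $A_{m_*}$ is analytic and $A_{m_*}(0)\neq0$. If $\alpha,\beta$ are the coefficients of the two series (13), then $\alpha_{m_*}^\pm$ are, in some order,
$$\alpha+\beta\quad\text{and}\quad\alpha e^{i\pi m_*}+\beta e^{-i\pi m_*}.$$
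Hence all the $\alpha_{m_*}^\pm$ at $\pi/2$ vanish exactly when $f$ is analytic at $-e_1$.

The Fourier coefficients of such a function have a complete asymptotic expansion, obtained by transforming the singular terms one by one [16]. The transform of $t_\pm^\gamma$ at frequency $m>0$ is $\Gamma(\gamma+1)e^{\pm i\pi(\gamma+1)/2}m^{-\gamma-1}$. With $\rho=e^{2\pi i/3}$, this gives
$$h_j\sim B_0(j)+\rho^jB_+(j)+\rho^{-j}B_-(j).$$
The three expansions are in the powers $j^{-5/3-k}$ and $j^{-13/3-k}$, $k\geq0$. The term $B_0$ comes from the point $0$, and $B_\pm$ come from $\pi/2$.

The third difference of $B_0$ is $O(j^{-14/3})$. If $f$ is analytic at $-e_1$, then $B_\pm=0$ and (4) holds. Otherwise one of $B_\pm$ has exact order $j^{-5/3}$ or $j^{-13/3}$. The third difference multiplies its leading term by $(\rho^{\pm1}-1)^3\neq0$, and the two oscillations cannot cancel. So (4) fails. ∎

**Necessity.** Choose an eigenvector $f$ of $D$ among the symmetric eigenfunctions for $\lambda$. It is analytic at the interior point $-e_1$, so (4) holds. Its normal derivative on the side from $e_3$ to $e_2$ is $\mathcal N$, which is even about $\pi/4$. So (3) holds.

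**Sufficiency.** Assume (3) and (4). Let $r$ exchange $x_2$ and $x_3$, and put $M=(e_2+e_3)/\sqrt2$. Near $M$, the function $f-f\circ r$ solves (12) and vanishes on the side. By (3), its normal derivative vanishes to order at least six at $M$, hence identically by statement 3 of Lemma 8. Uniqueness for the analytic Cauchy problem gives $f=f\circ r$ near $M$.

A fundamental domain for the permutations acting on $\overline T$ is the triangle
$$\Theta=\{x\in\mathbb S^2:\ x_1\leq0,\ x_1\leq x_2\leq x_3\}.$$
It meets $\mathcal V$ only at $e_3$ and $-e_1$. By Lemmas 8 and 9, $f$ is analytic on $\Theta\setminus\{e_3\}$ and continuous on $\Theta$. By analytic continuation along the sides, it vanishes on $x_1=0$ and is even across $x_1=x_2$ and $x_2=x_3$. Its symmetric extension is therefore a Dirichlet eigenfunction of $T$.

Finally, $\phi_1$ is symmetric because $\lambda_1$ is simple and $\phi_1>0$. This completes the proof. ∎

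## 7. Examples and final remarks

The numerical values below are low-precision consistency checks. They are not used in any proof.

**Example 1.** Take the triangle with angles $(2\pi/3,\pi/4,\pi/4)$ and vertices $(1,1,1)/\sqrt3$, $e_1$, $e_2$. It contains no point of $\mathcal V$ except its singular vertex, so the first condition of Theorem 3 is empty.

The first eigenfunction is symmetric about the bisector. Along the bisector it equals
$$F(\vartheta)=\sum_{k\geq0}c_{3/2+3k}\,\mathsf P_\nu^{-3/2-3k}(\cos\vartheta),$$
where $c_{3/2}=1$ and the $c_m$ solve (1) in case (a) with $\varepsilon=1$. This sign absorbs the factors $\sin(m\pi/3)=(-1)^k$.

Take for $M$ the midpoint of the opposite side. Odd tangential derivatives vanish there by symmetry. Using $\Delta f=-\lambda f$, we find that $\lambda_1$ is the smallest $\lambda>0$ for which some $a$ satisfies
$$F(\vartheta_0)=F''(\vartheta_0)=0,\qquad\cos\vartheta_0=\sqrt{2/3}.$$
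At the known value $\lambda_1=49.109945\ldots$ [4, 7], the first equation gives $a\approx150.2$. The terms of the second then cancel to about four digits.

**Example 2.** For the Fichera corner, take the benchmark value $\lambda_1\approx0.66045$. Then $a\approx2.4$, and the ratios $c_m/\Gamma(m+1)$ for $m=\frac23,2,\frac{10}3,\frac{14}3$ are approximately $1$, $0.079$, $0.031$ and $0.017$. With these values, the terms of $\mathcal N'(\pi/4)$ cancel to about three digits.

Two questions remain open. We do not know whether an irreducible orthant of dimension $d\geq4$, other than a Weyl chamber, can have a D-finite réduite. Theorem 2 only shows that it could not arise from a symmetry. Also, Theorems 3 and 4 characterise the exponents by transcendental equations, and do not decide whether they are irrational.

## References

1. A. Ancona, *Principe de Harnack à la frontière et théorème de Fatou pour un opérateur elliptique dans un domaine lipschitzien*, Ann. Inst. Fourier 28 (1978).
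2. P. Bérard and G. Besson, *Spectres et groupes cristallographiques II : domaines sphériques*, Ann. Inst. Fourier 30 (1980).
3. M. Biroli, *Capture of a diffusing lamb by three diffusing lions: hidden symmetry and an exact solution*, arXiv:2611.35079.
4. B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, *3D positive lattice walks and spherical triangles*, J. Combin. Theory Ser. A 172 (2020).
5. M. Bousquet-Mélou and M. Mishna, *Walks with small steps in the quarter plane*, Contemp. Math. 520 (2010).
6. R. V. Craster and A. V. Shanin, *Embedding formulae for diffraction by rational wedge and angular geometries*, Proc. R. Soc. A 461 (2005).
7. J. Dahne and B. Salvy, *Computation of tight enclosures for Laplacian eigenvalues*, SIAM J. Sci. Comput. 42 (2020).
8. D. Denisov and V. Wachtel, *Random walks in cones*, Ann. Probab. 43 (2015).
9. T. Dreyfus, A. Elvey Price and K. Raschel, *Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness*, arXiv:2409.12806.
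10. M. L. Eaton and M. D. Perlman, *Generating O(n) with reflections*, Pacific J. Math. 73 (1977).
11. G. Fichera, *Asymptotic behaviour of the electric field and density of the electric charge in the neighbourhood of singular points of a conducting surface*, Russian Math. Surveys 30 (1975).
12. L. Gohier, E. Humbert and K. Raschel, *Enumeration of walks in multidimensional orthants and reflection groups*, arXiv:2501.05654.
13. W. Hua, J. Lai, B. Xie and L. Zhang, *Singularity analysis of Laplace boundary integral equations on three-dimensional domains with corners*, arXiv:2610.35664.
14. E. Humbert and K. Raschel, *Discrete harmonic polynomials in multidimensional orthants*, arXiv:2505.19622.
15. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
16. M. J. Lighthill, *Introduction to Fourier Analysis and Generalised Functions*, Cambridge University Press, 1958.
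17. M. Sato, T. Miwa and M. Jimbo, *Holonomic quantum fields III*, Publ. Res. Inst. Math. Sci. 15 (1979).
18. H. A. Schwarz, *Ueber diejenigen Fälle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt*, J. Reine Angew. Math. 75 (1873).
19. A. V. Shanin, *Coordinate equations for a problem on a sphere with a cut associated with diffraction by an ideal quarter-plane*, Quart. J. Mech. Appl. Math. 58 (2005).
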